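\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Null Osserman geometry without normal forms]{Null Osserman geometry in signature $(2,2)$\\ without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Garc\'{\i}a-R\'{\i}o, Gilkey, V\'azquez-Abal and V\'azquez-Lorenzo on models of signature $(2,2)$: the equivalence of the null, spacelike and timelike Osserman conditions, and the classification of null Jordan Osserman models. We also prove directly that a connected Osserman manifold of this signature is null Jordan Osserman exactly when it is locally a real or complex space form. An explicit metric shows that the Osserman hypothesis, which is absent from the original statement, is necessary.
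\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}

Let $\M=(M,g)$ be a pseudo-Riemannian manifold, with curvature $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and Jacobi operator $\J_R(x)y=R(y,x)x$. Write $S^\pm(\M)$ for the bundles of vectors with $g(x,x)=\pm1$ and $N(\M)$ for the bundle of non-zero null vectors. The manifold is \emph{spacelike}, \emph{timelike} or \emph{null Osserman} when the spectrum of $\J_R(x)$ is the same for all $x$ in $S^+(\M)$, $S^-(\M)$ or $N(\M)$, respectively. Asking the same of the Jordan normal form gives the three \emph{Jordan Osserman} conditions. \emph{Osserman} alone will mean spacelike Osserman.

Riemannian Osserman $4$-manifolds were classified by Chi \cite{Chi}. In signature $(2,2)$, the Osserman condition at a point amounts to being Einstein and self-dual \cite{ABBR,GKV}. Bla\v zi\'c, Bokan and Raki\'c \cite{BBR} divided such curvature tensors into four types and classified the Osserman manifolds whose Jacobi operators are diagonalizable. Building on these results, Garc\'{\i}a-R\'{\i}o, Gilkey, V\'azquez-Abal and V\'azquez-Lorenzo \cite{GGVV} treated the null conditions, by computing in components and examining each normal form in turn. We shall use none of these results. The only special fact that we quote is the decomposition of a curvature operator in dimension four, recalled in Section \ref{sect-2.1}.

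A \emph{model} is a triple $\MM=(V,\langle\cdot,\cdot\rangle,A)$, where $\langle\cdot,\cdot\rangle$ is an inner product on a real vector space $V$ and $A$ is a $4$-tensor with the symmetries of $g(R(x,y)z,v)$. Its Jacobi operators are defined by $\langle\J_A(x)y,z\rangle=A(y,x,x,z)$, and they determine $A$ by polarization. The definitions above apply to models. Since $\J_A(tx)=t^2\J_A(x)$, a model is null Osserman precisely when $\J_A(x)$ is nilpotent for each null $x$.

\subsection{Null Osserman algebraic curvature tensors}
In Section \ref{sect-2} we prove \cite[Theorem 1.1]{GGVV}, including the implications that are quoted there from earlier work.

\begin{theorem}\label{thm-1.1}
For a model $\MM$ of signature $(2,2)$, each of the following properties implies all the others:
\begin{enumerate}
\item spacelike Osserman;
\item timelike Osserman;
\item spacelike Jordan Osserman;
\item timelike Jordan Osserman;
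\item Einstein, and self-dual for one of the two orientations;
\item null Osserman.
\end{enumerate}
\end{theorem}

The implication $(6)\Rightarrow(5)$ is read off from the trace and determinant of the operator that $\J_A(x)$ induces on the plane $x^\perp/\mathbb{R}x$. This operator is familiar from Lorentzian geometry \cite{GKVa,PR}, and the factorization of its determinant appears, in components, in \cite{GGVV}.

\subsection{Null Jordan Osserman algebraic curvature tensors}
For skew-adjoint $\Psi$, put
\begin{align*}
A^0(x,y,z,v)&=\langle y,z\rangle\langle x,v\rangle-\langle x,z\rangle\langle y,v\rangle,\\
A^\Psi(x,y,z,v)&=\langle\Psi y,z\rangle\langle\Psi x,v\rangle-\langle\Psi x,z\rangle\langle\Psi y,v\rangle-2\langle\Psi x,y\rangle\langle\Psi z,v\rangle .
\end{align*}
Then
\begin{equation}\label{eqn-Psi}
\J_{A^\Psi}(x)y=3\langle y,\Psi x\rangle\Psi x .
\end{equation}
We call $\Psi$ an \emph{orthogonal complex structure} if $\Psi^2=-\id$, and an \emph{adapted paracomplex structure} if $\Psi^2=\id$. A \emph{paraquaternionic structure} consists of three anticommuting skew-adjoint operators with $-\Psi_1^2=\Psi_2^2=\Psi_3^2=\id$. An Osserman model has \emph{Type Ia} if $\J_A(x)$ is diagonalizable for unit $x$. In Section \ref{sect-3} we prove \cite[Theorem 1.3]{GGVV}:

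\begin{theorem}\label{thm-1.2}
The null Jordan Osserman models of signature $(2,2)$ are exactly those given by the following tensors, all of which have Type Ia:
\begin{enumerate}
\item $\kappa_0A^0$;
\item $\kappa_0A^0+\kappa_JA^J$, with $J$ an orthogonal complex structure and $\kappa_J\ne0$;
\item $\kappa_PA^P$, with $P$ an adapted paracomplex structure and $\kappa_P\ne0$;
\item $\kappa_1A^{\Psi_1}+\kappa_2A^{\Psi_2}+\kappa_3A^{\Psi_3}$, with $\{\Psi_i\}$ a paraquaternionic structure, with $3\kappa_1,-3\kappa_2,-3\kappa_3$ distinct, and with $\kappa_2\kappa_3(\kappa_1+\kappa_2)(\kappa_1+\kappa_3)>0$.
\end{enumerate}
\end{theorem}

The proof encodes $A$ by one self-adjoint operator $T$ on a $3$-dimensional space. This is a basis-free version of the Clifford description of \cite{BGNS}, which was derived there from the normal forms. The null Jordan Osserman condition then becomes a condition on the adjugate of $T$, and the non-diagonalizable types never have to be listed.

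\subsection{Null Jordan Osserman manifolds}
A \emph{complex space form} is an indefinite K\"ahler manifold of constant holomorphic sectional curvature; its curvature tensor is $\kappa(A^0+A^J)$ with $\kappa$ constant. Section \ref{sect-4} contains the proof of:

\begin{theorem}\label{thm-1.3}\
\begin{enumerate}
\item A connected manifold of signature $(2,2)$ is both Osserman and null Jordan Osserman if and only if it has constant sectional curvature or is locally a complex space form.
\item On the half-space $t>0$ of $\mathbb{R}^4$, the metric
$$g=t\,(dx^2+dy^2-dt^2)-t^{-1}(dz-x\,dy)^2$$
is null Jordan Osserman but not Osserman. In particular, it is not locally a real or complex space form.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.4 of \cite{GGVV} is Assertion (1) without the Osserman hypothesis. By Assertion (2), it is false in that form. Its proof applies the classification of \cite{BBR}, which requires the eigenvalues on $S^+(\M)$ to be independent of the base point, and the null condition does not ensure this. Assertion (1) is what that proof establishes; we obtain it without \cite{BBR}. The metric in (2) belongs to a known family of self-dual Ricci flat metrics with Heisenberg symmetry \cite{AFISUV,CM}.
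\end{remark}

\section{Null Osserman models of signature $(2,2)$}\label{sect-2}

After fixing notation in Section \ref{sect-2.1}, we compute the Jacobi operator in two ways in Section \ref{sect-2.2}. Theorem \ref{thm-1.1} follows in Section \ref{sect-2.3}.

\subsection{Notational conventions}\label{sect-2.1}
Identify bivectors with skew-adjoint operators by $(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$. The usual inner product on $\Lambda^2V$ satisfies $\langle\Psi,x\wedge y\rangle=\langle\Psi x,y\rangle$ and $\langle\Psi,\Phi\rangle=-\frac12\operatorname{Tr}(\Psi\Phi)$. Define the self-adjoint operator $\RR$ on $\Lambda^2V$ by $\langle\RR(x\wedge y),z\wedge v\rangle=A(x,y,v,z)$. Thus $\RR=\id$ when $A=A^0$, and in general
\begin{equation}\label{eqn-J}
\langle\J_A(x)y,z\rangle=\langle\RR(x\wedge y),x\wedge z\rangle .
\end{equation}
An orientation gives the orthogonal splitting $\Lambda^2V=\Lambda^+\oplus\Lambda^-$ into the eigenspaces of the Hodge operator. We use the following standard fact (see \cite{ST}, and \cite{D1} for indefinite metrics): \emph{$\MM$ is Einstein if and only if $\RR$ preserves $\Lambda^\pm$, and then $\RR|_{\Lambda^\pm}=W^\pm+\frac{\tau}{12}\id$.} Here $\tau$ is the scalar curvature and $W^\pm$ are the two halves of the Weyl operator, which are trace free. \emph{Self-dual} means $W^-=0$.

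We may take $V$ to be the space of real $2\times2$ matrices, with $\langle x,x\rangle=\det x$. The two commuting ideals $\Lambda^+$ and $\Lambda^-$ of $\mathfrak{so}(V)$ then consist of the maps $\ell_a:x\mapsto ax$ and $r_a:x\mapsto xa$, respectively, with $a$ trace free. This can be arranged for either orientation, since transposition interchanges the two ideals. Put $(\cdot,\cdot)=\frac12\langle\cdot,\cdot\rangle$ on $\Lambda^+$. Then $(\ell_a,\ell_a)=\det a$, a form of signature $(+,-,-)$. As $a^2=-(\det a)1$, we have for $\Psi,\Phi\in\Lambda^+$
\begin{equation}\label{eqn-Cl}
\Psi^2=-(\Psi,\Psi)\id\qquad\text{and}\qquad\langle\Psi x,\Phi x\rangle=(\Psi,\Phi)\langle x,x\rangle .
\end{equation}
Orthonormal bases $\{\Psi_1,\Psi_2,\Psi_3\}$ of $\Lambda^+$ will be ordered so that $(\Psi_1,\Psi_1)=1$. They are paraquaternionic structures, with $\Psi_3=\pm\Psi_1\Psi_2$. The null vectors of $\Lambda^+$ are the multiples of
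$$n_\theta=\Psi_1+\cos\theta\,\Psi_2+\sin\theta\,\Psi_3 .$$
They span $\Lambda^+$. Comparing Fourier coefficients shows that a self-adjoint operator $S$ with $(Sn_\theta,n_\theta)=0$ for all $\theta$ is scalar. The same remarks apply to $\Lambda^-$.

\subsection{Two formulas for the Jacobi operator}\label{sect-2.2}

\begin{lemma}\label{lem-2.1}
A null Osserman model is Einstein and has $W^+=0$ or $W^-=0$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Lambda^+$ and $\beta\in\Lambda^-$ be non-zero null elements; they are multiplications by nilpotent matrices. The isometries $x\mapsto gxh$, with $g,h\in SL_2(\mathbb{R})$, conjugate these two matrices independently. After rescaling, we may therefore assume that $\alpha=\frac12\ell_y$ and $\beta=\frac12r_z$, where
$$x=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad y=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad z=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
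Then $\alpha=x\wedge y$ and $\beta=x\wedge z$. The vectors $x,y,z$ are null, they span $x^\perp$, and $\langle y,z\rangle=-\frac12$. Being self-adjoint and killing $x$, the operator $\J_A(x)$ acts on $x^\perp/\mathbb{R}x$. By \eqref{eqn-J}, its matrix in the basis $\{y,z\}$ is
$$-2\begin{pmatrix}\langle\RR\alpha,\beta\rangle&\langle\RR\beta,\beta\rangle\\ \langle\RR\alpha,\alpha\rangle&\langle\RR\alpha,\beta\rangle\end{pmatrix}.$$
This matrix is nilpotent, so
$$\langle\RR\alpha,\beta\rangle=0\qquad\text{and}\qquad\langle\RR\alpha,\alpha\rangle\langle\RR\beta,\beta\rangle=0$$
for all null $\alpha\in\Lambda^+$ and $\beta\in\Lambda^-$. The first identity shows that $\RR$ preserves $\Lambda^\pm$, so $\MM$ is Einstein. In the second, $\alpha$ and $\beta$ vary independently, so one factor vanishes identically. Hence $\RR$ is scalar on $\Lambda^+$ or on $\Lambda^-$, and the corresponding trace free operator $W^\pm$ is zero.
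\end{proof}

For $x\in V$, define $E_x:\Lambda^+\to V$ by $E_x\Psi=\Psi x$. Let $E_x^*$ be its adjoint with respect to $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$. If $\xi^\pm$ denotes the $\Lambda^\pm$ component of $\xi$, then Section \ref{sect-2.1} gives
\begin{equation}\label{eqn-E}
E_x^*y=2(x\wedge y)^+\qquad\text{and}\qquad E_x^*E_x=\langle x,x\rangle\id .
\end{equation}
We say that a self-adjoint operator $T$ on $\Lambda^+$ \emph{represents} $A$ if
$$\J_A(x)=E_xTE_x^*\qquad\text{for all }x\in V.$$

\begin{lemma}\label{lem-2.2}\
\begin{enumerate}
\item If $\MM$ is Einstein and $W^-=0$, then $T=\frac12W^++\frac\tau{12}\id$ represents $A$.
\item If $T$ represents $A$ and $\langle x,x\rangle=\pm1$, then $\J_A(x)$ is conjugate to $0\oplus(\pm T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=x\wedge y$ and $\eta=x\wedge z$. Since $\xi\wedge\eta=0$, we have $\langle\xi^-,\eta^-\rangle=\langle\xi^+,\eta^+\rangle$. So \eqref{eqn-J} and \eqref{eqn-E} give
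$$\langle\J_A(x)y,z\rangle=\langle(W^++\tfrac\tau6\id)\xi^+,\eta^+\rangle=(TE_x^*y,E_x^*z),$$
which is (1). In (2), Equation \eqref{eqn-E} shows that $E_x$ is an isomorphism onto $x^\perp$ and that $\J_A(x)E_x=\pm E_xT$, while $\J_A(x)x=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-1.1}}\label{sect-2.3}
By Lemma \ref{lem-2.2}, (5) implies (3) and (4), which in turn imply (1) and (2), respectively. Under (1), homogeneity bounds the eigenvalues of $\J_A(x)$ by a constant times $|\langle x,x\rangle|$ for spacelike $x$. Every null vector is a limit of spacelike vectors, so (6) holds. Likewise (2) implies (6). Finally, (6) implies (5) by Lemma \ref{lem-2.1}.\qed

\section{The proof of Theorem \ref{thm-1.2}}\label{sect-3}

Section \ref{sect-3.1} expresses the Jordan form of a null Jacobi operator through a rank, which is at most two. Sections \ref{sect-3.2} and \ref{sect-3.3} decide when this rank is constant.

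\subsection{Reduction to the operator $T$}\label{sect-3.1}
By Section \ref{sect-2}, a null Jordan Osserman tensor is represented by some $T$ for a suitable orientation.

The same is true of each tensor listed in Theorem \ref{thm-1.2}. Indeed, $(\ell_a+r_b)^2$ is a scalar plus $2\ell_ar_b$, and $\ell_ar_b$ is trace free and vanishes only if $a=0$ or $b=0$. So a skew-adjoint operator with square $\pm\id$ lies in $\Lambda^+$ or in $\Lambda^-$. Two such operators that anticommute lie in the same summand, because the summands commute. We may thus suppose that $J$, $P$ or the $\Psi_i$ lie in $\Lambda^+$. By Lemma \ref{lem-2.2} and \eqref{eqn-Psi},
\begin{equation}\label{eqn-dict}
\id\ \text{ represents }A^0,\qquad 3(\Psi,\cdot)\Psi\ \text{ represents }A^\Psi\quad(\Psi\in\Lambda^+).
\end{equation}
In each of the four cases the resulting $T$ is diagonalizable, so the model has Type Ia.

It therefore suffices to consider a tensor $A$ represented by an operator $T$; note that $T$ determines $A$. Let $C$ be the adjugate of $T$. It is a polynomial in $T$, so it is self-adjoint, and $CT=TC=(\det T)\id$. For a non-zero null $n\in\Lambda^+$, let $\varrho(n)$ be the rank of the bilinear form $(T\cdot,\cdot)$ on the plane $n^\perp$.

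\begin{lemma}\label{lem-3.1}
The model is null Jordan Osserman if and only if $\varrho$ is constant. Moreover, $\varrho(n)=2$ if and only if $(Cn,n)\ne0$.
\end{lemma}

\begin{proof}
Let $x\ne0$ be null, that is, a matrix of rank one. Then $\J_A(x)^2=0$ by \eqref{eqn-E}, so the Jordan form of $\J_A(x)$ is determined by its rank. The trace free matrices $a$ with $ax=0$ form a line of nilpotent matrices, and every such line occurs (take $x=a$). Thus $\ker E_x=\mathbb{R}n$ with $n$ null, every null line of $\Lambda^+$ occurs, and $E_x^*$ maps $V$ onto $n^\perp$. Since $\langle\J_A(x)y,z\rangle=(TE_x^*y,E_x^*z)$, the rank of $\J_A(x)$ is $\varrho(n)$.

Choose a basis of $\Lambda^+$ with $f_1,f_2\in n^\perp$ and $(f_3,n)=1$, and let $G$ be its Gram matrix. In this basis, $Gn=(0,0,1)^t$ and $(T\cdot,\cdot)$ has matrix $GT$. The upper left $2\times2$ minor of $GT$ is $(Gn)^t\operatorname{adj}(GT)\,Gn=(\det G)(Cn,n)$.
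\end{proof}

\subsection{Rank at most one}\label{sect-3.2}
Suppose that $\varrho\le1$ everywhere. Then $(Cn,n)=0$ for all null $n$, so $C$ is scalar. If $C\ne0$, then $T$ is scalar, and if $C=0$, then $T$ has rank at most one. Hence $T=\kappa_0\id$, or $T=3\kappa(\Psi,\cdot)\Psi$ with $\kappa\ne0$ and $\Psi\neq0$.

For $T=\kappa_0\id$, the function $\varrho$ is constant; this is case (1) of Theorem \ref{thm-1.2}. For $T=3\kappa(\Psi,\cdot)\Psi$, we have $\varrho(n)=0$ if $\Psi\in\mathbb{R}n$ and $\varrho(n)=1$ otherwise. So $\varrho$ is constant exactly when $\Psi$ is not null. Normalizing $(\Psi,\Psi)=\pm1$, we obtain from \eqref{eqn-Cl} and \eqref{eqn-dict} case (2) with $\kappa_0=0$, and case (3).

\subsection{Rank two}\label{sect-3.3}
Suppose that $\varrho\equiv2$. We diagonalize $T$ by a minimization argument of the kind that is classical for pairs of quadratic forms (cf.\ \cite{Greub}). The function $(Cn_\theta,n_\theta)$ has no zero, so it has a constant sign $\varepsilon$. As $\Psi$ tends to infinity on the hyperboloid $(\Psi,\Psi)=1$, its direction approaches the null cone, so $\varepsilon(C\Psi,\Psi)\to+\infty$. This function therefore attains a minimum on the hyperboloid, at an eigenvector $\Psi_1$ of $C$.

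The eigenspace of $C$ containing $\Psi_1$ is a line, since otherwise it would contain a null $n\ne0$, for which $(Cn,n)=0$. As $T$ commutes with $C$, it preserves this line and the definite plane $\Psi_1^\perp$. Hence $T=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ in an orthonormal basis.

For any $T$ of this form, $C=\operatorname{diag}(\lambda_2\lambda_3,\lambda_1\lambda_3,\lambda_1\lambda_2)$ and
$$(Cn_\theta,n_\theta)=\lambda_3(\lambda_2-\lambda_1)\cos^2\theta+\lambda_2(\lambda_3-\lambda_1)\sin^2\theta .$$
Thus $\varrho\equiv2$ if and only if
\begin{equation}\label{eqn-ineq}
\lambda_2\lambda_3(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)>0 .
\end{equation}
Now apply \eqref{eqn-dict}. If $\lambda_2=\lambda_3$, write $(\lambda_1,\lambda_2)=(\kappa_0+3\kappa_J,\kappa_0)$ and $J=\Psi_1$. Then \eqref{eqn-ineq} says that $\kappa_0\kappa_J\ne0$, which is the rest of case (2). If $\lambda_2\ne\lambda_3$, write $(\lambda_1,\lambda_2,\lambda_3)=(3\kappa_1,-3\kappa_2,-3\kappa_3)$. Then \eqref{eqn-ineq} is case (4). Theorem \ref{thm-1.2} follows.\qed

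\section{The proof of Theorem \ref{thm-1.3}}\label{sect-4}

The differential geometry is contained in one lemma, proved in Section \ref{sect-4.1}. We derive Assertion (1) in Section \ref{sect-4.2} and Assertion (2) in Section \ref{sect-4.3}.

\subsection{Constant eigenvalues}\label{sect-4.1}
The next lemma also follows from Derdzinski's classification \cite{D2}. The vector field $w$ in the proof, and the observation that its length is constant, come from \cite{D1,D2}. We conclude by differentiating two $3$-forms.

\begin{lemma}\label{lem-4.1}
Let $\M$ be a connected oriented Einstein manifold of signature $(2,2)$. Let $\{\Psi_l\}$ be an orthonormal frame of $\Lambda^+$ with $\RR\Psi_l=\mu_l\Psi_l$, where the $\mu_l$ are real constants, not all equal. Then two of the $\mu_l$ vanish, and the frame element belonging to the third is parallel.
\end{lemma}

\begin{proof}
Assume $\Psi_3=\Psi_1\Psi_2$. To avoid signs, extend all tensors complex multilinearly and put $(I_1,I_2,I_3)=(\Psi_1,i\Psi_2,i\Psi_3)$. Let $(j,k,l)$ run over the cyclic permutations of $(1,2,3)$, so that $I_l^2=-\id$ and $I_jI_k=I_l$. If $\nu$ is the volume form, the self-dual forms $\omega_l=\langle I_l\cdot,\cdot\rangle$ satisfy
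\begin{equation}\label{eqn-om}
\omega_l\wedge\omega_l=2\nu,\qquad\omega_j\wedge\omega_k=0,\qquad u^\flat\wedge v^\flat\wedge\omega_l=\langle I_lu,v\rangle\nu .
\end{equation}
Define $1$-forms $\xi_l$ by $\nabla I_j=\xi_l\otimes I_k-\xi_k\otimes I_l$. The operator $R(x,y)=-\RR(x\wedge y)$ acts on the $I_j$ by commutator, and its $\Lambda^+$ component is $-\frac12\sum_l\mu_l\omega_l(x,y)I_l$. The structure equations are therefore
\begin{equation}\label{eqn-str}
d\omega_l=\xi_k\wedge\omega_j-\xi_j\wedge\omega_k,\qquad d\xi_l+\xi_j\wedge\xi_k=-\mu_l\omega_l .
\end{equation}
Put $m_l=\mu_j-\mu_k$, and note that $\sum m_l=\sum m_l\mu_l=0$. Differentiating the second structure equation gives
$$m_j\xi_j\wedge\omega_k+m_k\xi_k\wedge\omega_j=0 .$$
Write $m_l\xi_l=\iota_{w_l}\omega_l$. Subtracting $\iota_{w_k}(\omega_j\wedge\omega_k)=0$ from the last equation leaves $(\iota_{w_j-w_k}\omega_j)\wedge\omega_k=0$. Since $\omega_j$ and $\omega_k$ are non-degenerate, $w_j=w_k$. So there is a single vector field $w$ with
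$$m_l\xi_l=\iota_w\omega_l=(I_lw)^\flat\qquad(l=1,2,3).$$

If some $m_l=0$, then $w=0$ and $m_j,m_k\ne0$, so $\xi_j=\xi_k=0$. Hence $I_l$ is parallel, and \eqref{eqn-str} gives $\mu_j=\mu_k=0$, as required.

Suppose instead that $m_1m_2m_3\ne0$. Put $\sigma=\iota_w\nu$ and $h=\langle w,w\rangle/(m_1m_2m_3)$. Then
$$\sigma=m_l\,\xi_l\wedge\omega_l,\qquad\xi_j\wedge\xi_k\wedge\omega_l=hm_l\nu,\qquad\xi_1\wedge\xi_2\wedge\xi_3=h\sigma .$$
The first two identities come from \eqref{eqn-om}, and the third is the contraction of the second with $w$. Differentiating the first and the third by means of \eqref{eqn-str}, we find
\begin{align*}
d\sigma&=m_l(-2\mu_l-hm_l+hm_j+hm_k)\nu=-2(m_l\mu_l+hm_l^2)\nu,\\
d(h\sigma)&=-h\big(\textstyle\sum_l m_l\mu_l\big)\nu=0 .
\end{align*}
Thus $f=m_l\mu_l+hm_l^2$ does not depend on $l$. Three non-zero numbers with sum zero cannot all have the same square, so $h$ is constant. Then $d(h\sigma)=0$ gives $hf=0$, while summing over $l$ gives $3f=h\sum m_l^2$. As the $m_l$ are real, $h=f=0$. Hence all $\mu_l=0$, a contradiction.
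\end{proof}

\subsection{Osserman manifolds}\label{sect-4.2}
Real and complex space forms have curvature $\kappa A^0$ or $\kappa(A^0+A^J)$ with $\kappa$ constant. They are Osserman and null Jordan Osserman by Lemma \ref{lem-2.2} and Section \ref{sect-3}.

Conversely, let $\M$ be connected and have both properties. By Section \ref{sect-3}, $T$ is diagonalizable at each point. By Lemma \ref{lem-2.2}, its eigenvalues $\lambda_l$ are constant, and so are their multiplicities, by continuity. If the $\lambda_l$ coincide, then $\M$ has constant sectional curvature.

Otherwise the Weyl tensor has no zero. On a connected oriented neighborhood, the open sets $\{W^+\ne0\}$ and $\{W^-\ne0\}$ are then disjoint and cover, so we may assume $W^-=0$. The eigenspaces of $T$ form smooth orthogonal subbundles of $\Lambda^+$. After shrinking the neighborhood, Lemma \ref{lem-4.1} therefore applies with $\mu_l=2\lambda_l-\frac\tau{12}$, where $\tau=4\sum\lambda_l$.

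Thus some $\Psi_l$ is parallel, $\mu_j=\mu_k=0$, and $\mu_l=\frac\tau4\ne0$. Consequently $\lambda_l=\frac\tau6$ and $\lambda_j=\lambda_k=\frac\tau{24}$. Since $T$ is invertible and not scalar, Section \ref{sect-3} shows that \eqref{eqn-ineq} holds, which forces $l=1$. So $J=\Psi_1$ is a parallel orthogonal complex structure, and the curvature tensor is $\frac\tau{24}(A^0+A^J)$. This proves Assertion (1).

\subsection{The example}\label{sect-4.3}
The metric of Assertion (2) has the orthonormal coframe
$$e^1=t^{1/2}dt,\quad e^2=t^{-1/2}(dz-x\,dy),\quad e^3=t^{1/2}dx,\quad e^4=t^{1/2}dy,$$
with signs $(-,-,+,+)$. Put $p=\frac12t^{-3/2}$ and $e^{ab}=e^a\wedge e^b$. Then $dp=-3p^2e^1$ and
\begin{equation}\label{eqn-de}
de^1=0,\quad de^2=-pe^{12}-2pe^{34},\quad de^3=pe^{13},\quad de^4=pe^{14}.
\end{equation}
Let $\Psi_1$, $\Psi_2$ and $\Psi_3=\Psi_1\Psi_2$ send the dual frame $(e_1,e_2,e_3,e_4)$ to
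$$(-e_2,e_1,e_4,-e_3),\qquad(e_3,e_4,e_1,e_2),\qquad(e_4,-e_3,-e_2,e_1),$$
respectively. This is a paraquaternionic structure. Set
$$\nabla_ve_a=\Gamma(v)e_a,\qquad\text{where}\quad\Gamma=p\,(e^2\Psi_1+e^3\Psi_2+e^4\Psi_3).$$
This connection is metric because $\Gamma$ is skew-adjoint, and it is torsion free by \eqref{eqn-de}. So it is the Levi-Civita connection. Using $\Psi_1\Psi_3=-\Psi_2$ and $\Psi_2\Psi_3=-\Psi_1$, we compute
$$R=d\Gamma+\Gamma\wedge\Gamma=-2p^2\big\{2(e^{12}+e^{34})\Psi_1+(e^{13}+e^{24})\Psi_2+(e^{14}-e^{23})\Psi_3\big\}.$$
The three $2$-forms in parentheses are $\langle\Psi_i\cdot,\cdot\rangle$. Hence
$$\J_R(u)v=2p^2\big\{2\langle v,\Psi_1u\rangle\Psi_1u+\langle v,\Psi_2u\rangle\Psi_2u+\langle v,\Psi_3u\rangle\Psi_3u\big\},$$
so the curvature is represented by $T=t^{-3}\operatorname{diag}(1,-\frac12,-\frac12)$.

Inequality \eqref{eqn-ineq} holds at every point. Therefore $\J_R(u)$ has rank two and square zero for every $u\in N(\M)$, and the metric is null Jordan Osserman. The eigenvalues of $T$ depend on $t$, so by Lemma \ref{lem-2.2} the metric is not Osserman. This proves Assertion (2).\qed

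\end{document}
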